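\documentclass[aps,pra,reprint,amsmath,amssymb,floatfix]{revtex4-1}

\usepackage{bm}
\usepackage{hyperref}

\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\dotp}{\!\cdot\!}

\begin{document}

\title{Tracing light through an $N$-body system in closed form\\
to the second post-Newtonian order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
At the second post-Newtonian order the gravitational fields crossed by a
photon no longer add up, since every pair of masses contributes a term of its
own. Closed solutions at this order have been available for a single body,
while for a binary the deflection has been computed for rays passing far
outside the orbit. This paper solves the near-zone problem for any number of
moving bodies, with arbitrary separations and with source and observer at
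finite distance. For a general distribution of matter, the nonlinear part of
the light time is a quadratic form in the density. We evaluate its kernel
exactly, in terms of elementary functions and one elliptic integral of each
kind, and we show that no elementary expression exists. For $N$ point masses
this gives the light time, the local line of sight and the trajectory in
closed form through $(v/c)^4$, one order beyond the known analytical solution
of the RAMOD master equations. The second-order Schwarzschild delay and the
coupling between two thin lenses follow as limits.
\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

A measured direction or light time depends on all the gravitational fields
that the photon has crossed. The astrometric missions proposed after Gaia aim
below the microarcsecond, and their reduction calls for analytical models
controlled at about ten nanoarcseconds \cite{Z26}. At this level the
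nonlinearity of General Relativity matters, and so does the presence of more
than one body. We measure accuracy in powers of $\epsilon\sim v/c$, where $v$
is a typical velocity in the gravitating system. For light, the first
post-Newtonian (pN) order is $\epsilon^2$ and the second (2pN) is
$\epsilon^4$.

The part of the problem that is linear in the masses is well understood.
Kopeikin and Sch\"afer \cite{KS99} integrated the null geodesic in the
retarded field of arbitrarily moving point masses, and Klioner \cite{K03}
built a microarcsecond model for space astrometry. Zschocke \cite{Z15,Z16}
reached $\epsilon^3$ for $N$ moving bodies with all their mass and spin
multipoles. In these solutions each body can be treated separately.

Beyond linear order, the closed solutions concern one body. The spherical
field is known to second order in the mass \cite{TL08,KZ10,AB10} and to third
order \cite{LT13}. Zschocke has obtained the 2pN trajectory for one moving
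monopole \cite{Z16b,Z18}, and for one body at rest with a quadrupole
\cite{Z22}. For several bodies, the 2pN ray equations were written down by Xu
et al.\ \cite{Xu05} and by Deng and Xie \cite{DX12}, and the observables can
be expressed as line integrals \cite{TL08,HBL14}. The work closest to the
present one is that of Br\"ugmann \cite{B05}, who computed the second-order
deflection by a binary. There, source and observer are at infinity, and some
of the integrals are expanded in the ratio of the separation to the impact
parameter. Such an expansion does not apply inside a planetary system, where
a ray may graze one body far from the others. We know of no closed form for
the terms proportional to the product of two different masses.

The Relativistic Astrometric MODel (RAMOD) \cite{dF04,dF06} poses the problem
for a measurable quantity, the line of sight of a local observer. Its
evolution is governed by the so-called master equations. Crosta \cite{C11}
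showed that these reproduce the linearized ray equation of Ref.~\cite{KS99}.
That paper obtained a parametrization suitable for integration in the static
$\epsilon^2$ geometry, and left open the analytical solution in the dynamical
one. A solution through $\epsilon^3$ was later given by Crosta et al.\
\cite{C15}, and the static case was checked against the time transfer
formalism in Ref.~\cite{Be14}.

Here we solve the master equations through $\epsilon^4$, in the near zone of
an arbitrary slowly moving system. The metric is taken from
Refs.~\cite{B95,BFP98}, and the reduction of the light time to integrals along
a straight line is the method of Teyssandier and Le Poncin-Lafitte
\cite{TL08}. The new step is the exact evaluation of the two-centre integrals.
It rests on the algebraic identity (\ref{eq:identity}), and leads to the
kernel (\ref{eq:kernel}) and to the $N$-body solution (\ref{eq:Nbody}),
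(\ref{eq:los}). No ratio of lengths is assumed to be small.

Section~\ref{sec:geom} fixes the geometry, and section~\ref{sec:master}
derives the master equations to the required order. In
section~\ref{sec:time} their solution is reduced to a two-centre kernel, which
is evaluated in section~\ref{sec:kernel}. Section~\ref{sec:bodies} treats $N$
moving point masses, and section~\ref{sec:los} gives the line of sight and
the trajectory. Finally, section~\ref{sec:limits} compares the limiting cases
with known results. The longer calculations are in the appendices.

\section{\label{sec:not}Notations}
We adopt these conventions:
\begin{itemize}
\item $G=c=1$ and the signature is $(-+++)$; Greek indices run from 0 to 3
and lower-case Latin ones from 1 to 3;
\item bold symbols are three-vectors, whose products and norms are Euclidean;
\item the light leaves $\bm x_0$ and is observed at the event
$(t_1,\bm x_1)$; we put $R=|\bm x_1-\bm x_0|$ and
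$\bm k=(\bm x_1-\bm x_0)/R$;
\item the reference line is $\bm x(s)=\bm x_0+s\bm k$, $t(s)=t_1-R+s$, with
$0\le s\le R$; integrals in $ds$ run over this interval;
\item subscripts 0 and 1 on a function of $s$ denote its values at $s=0$ and
$s=R$, and $\jump{f}=f_1-f_0$;
\item $\perp$ denotes the projection orthogonal to $\bm k$;
\item for a point $\bm y_A$, $\bm r_A=\bm x-\bm y_A=\bm b_A+z_A\bm k$ with
$\bm b_A\perp\bm k$; also $\bm n_A=\bm r_A/r_A$, $\nu_A=z_A/r_A$ and
$L_A=\int ds/r_A=\jump{\ln(r_A+z_A)}$;
\item for two points, $\bm y_A-\bm y_B=a\bm n$ with $|\bm n|=1$; also
$\nu=\bm k\cdot\bm n$ and $S=r_A+r_B+a$;
\item $F$, $E$ and $\Pi$ are Legendre's incomplete integrals \cite{DLMF}, that
is, the integrals from 0 to $\varphi$ of $1/D$, $D$ and
$1/\{(1-\alpha\sin^2\varphi)D\}$, where
$D=(1-\kappa^2\sin^2\varphi)^{1/2}$.
\end{itemize}

\section{\label{sec:geom}Fixing the geometry to the fourth order}

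Let the matter have compact support, and let the reference line lie outside it
and within the near zone. We use the standard pN counting, in which all
lengths stay fixed as $\epsilon\to0$. Thus $T^{00}=O(\epsilon^2)$,
$T^{0i}=O(\epsilon^3)$ and $T^{ij}=O(\epsilon^4)$, and each time derivative
brings a further factor $\epsilon$. As usual, the order estimates for the
field are taken to hold for its derivatives as well.

In harmonic coordinates, with errors $O(\epsilon^5)$, the metric is
\cite{B95,BFP98}
\begin{align}
g_{00}&=-1+2V-2V^2,\qquad g_{0i}=-4V_i,\nonumber\\
g_{ij}&=(1+2V+2V^2)\,\delta_{ij}+4W_{ij}.\label{eq:metric}
\end{align}
With $\sigma=T^{00}+T^{ii}$, the potentials are
\begin{align}
V&=\int\frac{\sigma_{\rm ret}\,d^3y}{|\bm x-\bm y|},\qquad
V_i=\int\frac{T^{0i}_{\rm ret}\,d^3y}{|\bm x-\bm y|},\nonumber\\
W_{ij}&=\int\frac{(T^{ij}-\delta_{ij}T^{ll})_{\rm ret}}{|\bm x-\bm y|}\,d^3y
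+W^{\rm nl}_{ij},\label{eq:pot}
\end{align}
where ``ret'' means evaluation at time $t-|\bm x-\bm y|$. The last term is the
decaying solution of $\nabla^2W^{\rm nl}_{ij}=-\partial_iU\partial_jU$, with
$U$ the Newtonian potential of $\sigma$.

In a term that is already $O(\epsilon^4)$, the motion of the matter during the
flight of the photon has an effect $O(\epsilon^5)$. In such terms we therefore
freeze $\sigma$ at any one instant of the flight, and write
$dm_A=\sigma(\bm y_A)\,d^3y_A$, so that $U=\int dm_A/r_A$. Fock's relation
$\nabla^2\ln S=1/(r_Ar_B)$ \cite{Fock,BFP98} then gives
\begin{equation}
W^{\rm nl}_{ij}=-\iint dm_A\,dm_B\,\cW_{ij},\label{eq:Wnl}
\end{equation}
where
\begin{align}
\cW_{ij}&=\frac{\partial^2\ln S}{\partial y_A^i\,\partial y_B^j}\nonumber\\
&=\frac{n^in^j-\delta^{ij}}{aS}+\frac{(n^i-n_A^i)(n^j+n_B^j)}{S^2}.
\label{eq:Wij}
\end{align}
Only the component along the line will have to be integrated, namely
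\begin{equation}
\cW\equiv\cW_{ij}k^ik^j
=-\frac{1-\nu^2}{aS}+\frac{(\nu-\nu_A)(\nu+\nu_B)}{S^2}.\label{eq:W}
\end{equation}

As local barycentric observers we take the unit normals $u^\alpha$ to the
slices of constant $t$. This congruence is free of vorticity at every order,
and each slice is its rest space. The dragging is carried by the shift vector
$\beta_i=g_{0i}$, which we retain. The lapse $\alpha$ and the spatial metric
are, to the same accuracy as (\ref{eq:metric}),
\begin{equation}
\alpha=\exp(-V),\qquad \gamma_{ij}=\exp(2V)\,\delta_{ij}+4W_{ij}.
\label{eq:adm}
\end{equation}
Any other observer, such as a satellite, is related to $u^\alpha$ by a local
Lorentz boost.

\section{\label{sec:master}From the null geodesic to the fourth-order master
equations}

Let $p_\alpha$ be the momentum of the photon and
$|p|_\gamma=(\gamma^{ij}p_ip_j)^{1/2}$. The null condition reads
\begin{equation}
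-p_0=H\equiv\alpha|p|_\gamma-\beta^ip_i,
\end{equation}
and the null geodesics obey Hamilton's equations for $H$, with $t$ as
parameter (see Ref.~\cite{VGN12} for the general $3+1$ form). The line of
sight $\bar\ell$ is the normalized projection of $p_\alpha$ on the rest space
of $u^\alpha$, so that $\bar\ell_i=p_i/|p|_\gamma$ exactly. It points in the
direction of propagation.

Introduce the Euclidean unit vector $\bm e=\bm p/|\bm p|$, and write
$\bm V=(V_i)$ and $W_{ee}=W_{ij}e_ie_j$. From (\ref{eq:adm}),
\begin{equation}
H=|\bm p|\left(1-2V+2V^2+4\bm V\dotp\bm e-2W_{ee}\right)+O(\epsilon^5).
\label{eq:H}
\end{equation}
With $P_{ij}=\delta_{ij}-e_ie_j$, Hamilton's equations become
\begin{align}
\frac{dx^i}{dt}&=(1-2V+2V^2+2W_{ee})e_i+4V_i-4W_{ij}e_j,\nonumber\\
\frac{de_i}{dt}&=P_{ij}\,\partial_j
\left(2V-2V^2-4\bm V\dotp\bm e+2W_{ee}\right),\label{eq:master}
\end{align}
where $\partial_j$ acts at fixed $\bm e$. We refer the line of sight to the
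orthonormal triad $\gamma^{-1/2}=\exp(-V)(1-2W)$, which is not rotated with
respect to the coordinate axes. Its components are then
\begin{equation}
\bar\ell_{(i)}=e_i-2P_{ij}W_{jl}e_l+O(\epsilon^5),\label{eq:ell}
\end{equation}
and we collect them in the vector $\bar{\bm\ell}$. Equations (\ref{eq:master})
and (\ref{eq:ell}) are the master equations at the order $\epsilon^4$.
Truncated at $\epsilon^3$, they describe the same rays as the dynamical master
equations of Ref.~\cite{C11}.

\section{\label{sec:time}Light time along the parametrized line}

Fix $\bm x_0$. Flat space-time has no conjugate points. For small $\epsilon$,
the implicit function theorem therefore gives exactly one ray, close to the
straight one, that leaves $\bm x_0$ and reaches a given event $(t,\bm x)$ near
the reference line. Let $T(t,\bm x)$ be its coordinate travel time. In the
next three equations $R$ and $\bm k$ refer to the variable end point $\bm x$,
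and we write $T=R+\Delta$.

Once the path parameter is divided by $R$, the ray equations depend smoothly
on $(t,R,\bm k)$ down to $R=0$. Hence $\Delta/R$ is $O(\epsilon^2)$ together
with its derivatives in these variables, and $\nabla\Delta$ is bounded near
the source. The level sets of the emission time $t-T$ are light cones, so
$p_\alpha\propto\partial_\alpha(T-t)$. It follows that
\begin{equation}
\partial_tT+H(t,\bm x,\nabla T)=1,\qquad \bm e=\nabla T/|\nabla T|.
\label{eq:HJ}
\end{equation}
Thus the single function $T$ solves the master equations.

We now insert
$|\nabla T|=1+\bm k\cdot\nabla\Delta+\frac12|\nabla_\perp\Delta|^2
+O(\epsilon^6)$. At lowest order (\ref{eq:HJ}) gives
$(\partial_t+\bm k\cdot\nabla)\Delta=2V+O(\epsilon^3)$, whence
\begin{equation}
\Delta=2\int U\,ds+O(\epsilon^3),\quad
\bm k\dotp\nabla\Delta=2U+O(\epsilon^3).\label{eq:first}
\end{equation}
Using this in the quadratic terms of (\ref{eq:HJ}), we find
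\begin{align}
(\partial_t+\bm k\dotp\nabla)\Delta={}&2V-4\bm V\dotp\bm k+2W_{ij}k^ik^j
\nonumber\\
&+2U^2-\tfrac12|\nabla_\perp\Delta|^2+O(\epsilon^5).\label{eq:transport}
\end{align}
The left-hand side is the derivative along the reference line. This line
serves only as a path of integration, so the geometry need not be static. The
displacement of the true ray is accounted for by the last term.

To evaluate that term, define
\begin{equation}
\bm f(s)=-2\int dm_A\frac{\bm b_A}{b_A^2}\,\nu_A,\qquad
\bm g(s)=\int_0^s\bm f\,ds'.
\end{equation}
Since $d\nu_A/ds=b_A^2/r_A^3$, we have $d\bm f/ds=2\nabla_\perp U$. The
gradient of (\ref{eq:first}) at the point $\bm x(s)$ is
\[
\nabla_\perp\Delta=\frac1s\int_0^s s'\frac{d\bm f}{ds'}\,ds'+O(\epsilon^3)
=\bm f-\frac{\bm g}{s}+O(\epsilon^3).
\]
Moreover $|\bm f-\bm g/s|^2=f^2-d(g^2/s)/ds$, so that
\begin{equation}
\int|\nabla_\perp\Delta|^2ds=\int f^2ds-\frac{g_1^2}{R}+O(\epsilon^5).
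\label{eq:bend}
\end{equation}

We integrate (\ref{eq:transport}) with the help of (\ref{eq:pot}),
(\ref{eq:Wnl}), (\ref{eq:bend}) and $\int\nu_A\,ds=\jump{r_A}$. The result is
\begin{equation}
\Delta=\Delta_{\rm lin}+\frac12\iint dm_A\,dm_B\,\cK+O(\epsilon^5).
\label{eq:general}
\end{equation}
The first term is linear in the matter tensor. With $k_\alpha=(-1,\bm k)$,
\begin{equation}
\Delta_{\rm lin}=2\int ds\int d^3y\,
\frac{T^{\alpha\beta}_{\rm ret}k_\alpha k_\beta}{|\bm x(s)-\bm y|}.
\label{eq:lin}
\end{equation}
The second term has the symmetric kernel
\begin{align}
\cK={}&4\int\frac{ds}{r_Ar_B}-4\int\cW\,ds\nonumber\\
&-4\,\frac{\bm b_A\dotp\bm b_B}{b_A^2b_B^2}
\left(\int\nu_A\nu_B\,ds-\frac{\jump{r_A}\jump{r_B}}{R}\right).
\label{eq:Kint}
\end{align}
Every remainder above has the form $R\,O(\epsilon^n)$, smoothly in
$(t,R,\bm k)$. Hence (\ref{eq:general}) may be differentiated with respect to
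the position of the observer, with an error that is again $O(\epsilon^5)$.

\section{\label{sec:kernel}The two-centre kernel in closed form}

The obstacle in (\ref{eq:Kint}) is $\cW$, whose denominator is the square of a
sum containing two different radicals. Define
\begin{equation}
q=z_A-\nu\,\bm n\dotp\bm r_A,\qquad Q=\bm k\dotp(\bm b_B\times\bm b_A).
\end{equation}
The function $q$ is unchanged when $A$ and $B$ are exchanged, and $Q$ is
constant along the line. In appendix~\ref{app:identity} we prove the identity
\begin{align}
\cW={}&-\frac{d}{ds}\left(\frac{q}{aS}\right)+\frac{Q^2}{a^3r_Ar_BS}
\nonumber\\
&+\frac{1}{2a^2}\left(1-\bm n_A\dotp\bm n_B
+\frac{\bm n\dotp\bm b_A}{r_A}-\frac{\bm n\dotp\bm b_B}{r_B}\right).
\label{eq:identity}
\end{align}
Since $\bm n_A\cdot\bm n_B=\nu_A\nu_B+\bm b_A\cdot\bm b_B/(r_Ar_B)$, the whole
kernel now depends on just three integrals,
\begin{equation}
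I_1=\!\int\!\frac{ds}{r_Ar_B},\quad I_2=\!\int\!\nu_A\nu_B\,ds,\quad
I_3=\!\int\!\frac{ds}{r_Ar_BS}.
\end{equation}
Substitution in (\ref{eq:Kint}) gives
\begin{align}
\cK={}&\left(4+\frac{2\bm b_A\dotp\bm b_B}{a^2}\right)I_1
+\frac{2(I_2-R)}{a^2}-\frac{4Q^2}{a^3}I_3\nonumber\\
&-4\,\frac{\bm b_A\dotp\bm b_B}{b_A^2b_B^2}
\left(I_2-\frac{\jump{r_A}\jump{r_B}}{R}\right)+\frac4a\jump{q/S}\nonumber\\
&-\frac{2}{a^2}\left(\bm n\dotp\bm b_A\,L_A-\bm n\dotp\bm b_B\,L_B\right).
\label{eq:kernel}
\end{align}

One change of variable brings all three integrals to Legendre's form. Let
$\zeta=z_B-z_A=a\nu$, let $\omega\in[0,\pi]$ be the angle between $\bm b_A$
and $\bm b_B$, and set
\begin{gather}
d_\pm^2=\zeta^2+(b_A\pm b_B)^2,\quad \kappa=\frac{d_-}{d_+},\quad
\tau=\tan\frac\omega2,\nonumber\\
\sin\varphi=\frac{b_Bz_A+b_Az_B}{b_Br_A+b_Ar_B},\qquad|\varphi|<\frac\pi2.
\label{eq:param}
\end{gather}
Then (see appendix~\ref{app:legendre})
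\begin{align}
I_1={}&\frac{2}{d_+}\jump{F(\varphi,\kappa)},\label{eq:I1}\\
I_2={}&\jump{(r_A+r_B)\sin\varphi-d_+E(\varphi,\kappa)}\nonumber\\
&-R+b_Ab_BI_1,\label{eq:I2}\\
\frac{Q^2I_3}{b_Ab_B}={}&\sin\omega\,\jump{\arctan(\tau\sin\varphi)}
+aI_1\cos^2\frac\omega2\nonumber\\
&-\frac{2a}{d_+}\jump{\Pi(\varphi,-\tau^2,\kappa)}.\label{eq:I3}
\end{align}
Equations (\ref{eq:kernel})--(\ref{eq:I3}) are exact, and they are the central
result of this paper. Together with (\ref{eq:general}), they give the 2pN light
time for bodies of any shape and internal structure.

The formulas hold for $a>0$ and $b_A,b_B>0$. If the ray and the two centres
lie in one plane, then $Q=0$ and the term in $I_3$ is absent. If a centre lies
on the prolongation of the segment, then $b_A=0$ and one takes the limit. This
limit exists, because $\bm b_A$ enters the last term of (\ref{eq:Kint}) through
$\bm b_A(\nu_A-\jump{r_A}/R)/b_A^2$, which is smooth off the segment. As
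$a\to0$ the kernel grows like $1/a$, which is integrable in
(\ref{eq:general}).

For two separate extended bodies one may expand $\cK$ about their centres. The
coupling of any moment of one body to any moment of the other is then a
derivative of (\ref{eq:kernel}). It is again in closed form, since the
derivatives of $F$, $E$ and $\Pi$ are combinations of these same functions
with elementary coefficients (Ref.~\cite{DLMF}, \S19.4).

The elliptic integrals cannot be avoided. Consider a coplanar ray passing
between the centres, so that $\omega=\pi$, and suppose $d_->0$. Let the
observer slide along the line. The coefficients of $I_1$ and $I_2$ do not
depend on $R$, and the latter equals $2/a^2+4/(b_Ab_B)>0$. Up to elementary
terms, $\cK$ is therefore $c_1F+c_2E$, with constants $c_1$ and $c_2\ne0$,
with $0<\kappa<1$, and with $\sin\varphi_1$ algebraic in $R$. This combination
is the integral of a differential without residues on an elliptic curve. By
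Liouville's theorem \cite{Ritt} it can be elementary only if it is algebraic,
and then both its periods vanish. By Legendre's relation this forces
$c_1=c_2=0$, a contradiction. Hence no elementary formula for $\cK$ is valid in
all configurations.

\section{\label{sec:bodies}Velocity and mass terms for $N$ bodies}

Consider now $N$ point masses $m_A$ with velocities $\bm v_A$ and mutual
distances $a_{AB}$. We use two known properties of their regularized field
\cite{BFP98,DX12}. First, to the required order,
\begin{align}
T^{\alpha\beta}&=\sum_A\mu_Av_A^\alpha v_A^\beta\,\delta^3(\bm x-\bm y_A),
\nonumber\\
\mu_A&=m_A\Gamma_A\Big(1-\sum_{B\ne A}\frac{m_B}{a_{AB}}\Big),\label{eq:Tpp}
\end{align}
where $v_A^\alpha=(1,\bm v_A)$ and $\Gamma_A=(1-v_A^2)^{-1/2}$. Second,
\begin{align}
W^{\rm nl}_{ij}={}&-\sum_A\frac{m_A^2}{4r_A^2}(\delta^{ij}-n_A^in_A^j)
\nonumber\\
&-\sum_{A}\sum_{B\ne A}m_Am_B\,\cW_{ij}.\label{eq:Wpp}
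\end{align}

Insert (\ref{eq:Tpp}) in (\ref{eq:lin}). The mutual potentials contribute
$-2m_AL_A\sum_{B\ne A}m_B/a_{AB}$ for each body. The rest is the integral of
Kopeikin and Sch\"afer \cite{KS99}, which we evaluate to the order needed. Drop
the label $A$, let $t'$ be the retarded time, and put
$\bm\rho=\bm x(s)-\bm y(t')$ and $w=\rho-\bm k\cdot\bm\rho$. Along the line,
$ds/(\rho-\bm v\cdot\bm\rho)=dt'/w$ and $dw=-(1-\bm k\cdot\bm v)\,dt'$. The
contribution of the body is therefore
\[
\Delta^{\rm ret}=-2m\int\Gamma\,(1-\bm k\dotp\bm v)\,\frac{dw}{w}.
\]
We integrate by parts, using
$d\{\Gamma(1-\bm k\cdot\bm v)\}/dw=\bm k\cdot\dot{\bm v}+O(\epsilon^3)$ and
$\ddot{\bm v}=O(\epsilon^3)$. With an error $O(\epsilon^5)$,
\begin{equation}
\Delta^{\rm ret}=-2m\,\jump{\Gamma(1-\bm k\dotp\bm v)\ln w
-\bm k\dotp\dot{\bm v}\,w(\ln w-1)}.\label{eq:ret}
\end{equation}
Here $\bm v$ and $\dot{\bm v}$ are taken at $t'$. If preferred, the retardation
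can be made explicit. In terms of the position, velocity and acceleration at
time $t(s)$, with errors $O(\epsilon^3)$, the retarded velocity is
$\bm v-r\dot{\bm v}$ and
$\bm\rho=\bm r+(r+\bm r\cdot\bm v)\bm v-\frac12r^2\dot{\bm v}$.

There remain the terms in $m_A^2$. Let $\psi=\jump{\arctan(z/b)}$ be the angle
between $\bm r_0$ and $\bm r_1$. Divided by $m^2$, the three nonlinear terms of
(\ref{eq:transport}) give
\begin{align*}
2\int\frac{ds}{r^2}&=\frac{2\psi}{b},\\
-\frac12\int\frac{b^2ds}{r^4}&=-\frac{\psi}{4b}-\frac14\jump{z/r^2},\\
-\frac{2}{b^2}\Big(R-b\psi-\frac{\jump{r}^2}{R}\Big)
&=\frac{2\psi}{b}-\frac{4R}{r_0r_1+\bm r_0\dotp\bm r_1}.
\end{align*}
In the last line we used $R^2-\jump{r}^2=2r_0r_1(1-\cos\psi)$ and
$bR=r_0r_1\sin\psi$. Their sum is
\begin{equation}
\cS=\frac{15\psi}{4b}-\frac{4R}{r_0r_1+\bm r_0\dotp\bm r_1}
-\frac14\jump{z/r^2},\label{eq:self}
\end{equation}
the known second-order Schwarzschild delay in harmonic coordinates
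\cite{KZ10}.

Collecting all the terms, the light time through the $N$-body system is
\begin{align}
T={}&R+\sum_A\left(\Delta_A^{\rm ret}+m_A^2\cS_A\right)\nonumber\\
&+\sum_{A<B}m_Am_B\Big(\cK_{AB}-2\,\frac{L_A+L_B}{a_{AB}}\Big)+O(\epsilon^5),
\label{eq:Nbody}
\end{align}
where $\cK_{AB}$ is (\ref{eq:kernel}) for the pair $A,B$. The orbits are
arbitrary solutions of the equations of motion. No three-body term arises at
this order.

\section{\label{sec:los}Line of sight and back tracing}

From now on $\nabla_\perp$ acts on $\bm x_1$, at fixed $t_1$ and $\bm x_0$. By
(\ref{eq:HJ}) and (\ref{eq:first}),
$\bm e_\perp=(1-2U)\nabla_\perp\Delta+O(\epsilon^5)$. Equation (\ref{eq:ell})
then gives the observed direction:
\begin{align}
\bar{\bm\ell}_\perp&=(1-2U)\nabla_\perp\Delta-2(W\bm k)_\perp+O(\epsilon^5),
\nonumber\\
\bar{\bm\ell}\dotp\bm k&=(1-\bar\ell_\perp^{\,2})^{1/2}.\label{eq:los}
\end{align}
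The potentials are evaluated at the observer. For point masses, $W_{ij}$ is
(\ref{eq:Wpp}) plus $\sum_Am_A(v_A^iv_A^j-\delta^{ij}v_A^2)/r_A$.
Appendix~\ref{app:grad} gives the gradient of every ingredient of
(\ref{eq:Nbody}). It requires no special function besides $I_1$, $I_2$ and
$I_3$.

The inverse problem, in which $\bar{\bm\ell}$ is measured and the ray is
sought, is now solved by substitution. Write (\ref{eq:los}) as
$\bar{\bm\ell}=\bm k+\bm\delta(\bm k,R)$, where $\bm x_0=\bm x_1-R\bm k$ is
understood. For each $R$ define
\begin{equation}
\bm k^{(0)}=\bar{\bm\ell},\qquad
\bm k^{(j+1)}=\frac{\bar{\bm\ell}-\bm\delta(\bm k^{(j)},R)}
{|\bar{\bm\ell}-\bm\delta(\bm k^{(j)},R)|}.
\end{equation}
Both $\bm\delta$ and its derivative in $\bm k$ are $O(\epsilon^2)$. Each step
thus reduces the error by a factor $O(\epsilon^2)$, and two steps reach the
accuracy of (\ref{eq:los}). The event of the ray at coordinate distance $R$
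from the observer is
\begin{equation}
\bm x=\bm x_1-R\bm k^{(2)},\qquad t=t_1-T(\bm k^{(2)},R),\label{eq:ray}
\end{equation}
with an error $O(\epsilon^5)$. This is the general solution of the master
equations (\ref{eq:master}).

\section{\label{sec:limits}Limiting cases in comparison}

Let first the two centres merge, and refer $r$, $b$, $L$ and $\cS$ to their
midpoint. Then $S=2r+a+O(a^2)$, and (\ref{eq:W}) gives
$-4\cW=2(1-\nu^2)/(ar)-b^2/r^4+O(a)$. The pair term of (\ref{eq:Nbody})
becomes
\begin{equation}
m_Am_B\Big(2\cS-\frac{2(1+\nu^2)}{a}L\Big)+O(a).
\end{equation}
Its first part completes $(m_A+m_B)^2\cS$, as it must for one body of the
total mass. In the second part, $-2m_Am_BL/a$ is the Shapiro delay of the
binding energy. The term in $\nu^2$ is the potential part of
$k^ik^j\ddot M_{ij}L$, where $M_{ij}$ is the second mass moment of the pair.

Next let $B$ recede, with source and observer staying near $A$. The last two
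terms of (\ref{eq:Kint}) are $O(a^{-2})$, and the pair term tends to
$2m_Am_BL_A/a$. The equivalence principle gives the same value. In the
constant potential $U_B=m_B/a$, local lengths are $1+U_B$ times coordinate
lengths, and local times are $1-U_B$ times coordinate times. The light time is
then $(1+U_B)\{(1+U_B)R+2m_AL_A\}$, which contains exactly this cross term.

Third, let the ray graze $A$ at $s=s_A$. As $b_A\to0$, $\nu_A$ tends to the
sign of $s-s_A$, and the last term of (\ref{eq:Kint}) dominates:
\begin{gather}
\cK\simeq-8\Lambda\,\frac{\bm b_A\dotp\bm b_B}{b_A^2b_B^2},\label{eq:graze}\\
\Lambda=\Big(1-\frac{s_A}{R}\Big)r_{B0}+\frac{s_A}{R}\,r_{B1}-a.\nonumber
\end{gather}
This is the change in the Shapiro delay of $A$ that results when $B$ displaces
the ray by $2m_B\Lambda/b_B$. If the ray also grazes $B$, at $s_B>s_A$, then
$\Lambda\simeq2s_A(R-s_B)/R$, and we recover the coupling of two thin lenses
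\cite{SEF92}. For a far source, $\Lambda\simeq r_{A1}+r_{B1}-a$, and
(\ref{eq:graze}) changes the observed direction by
$8m_Am_B\Lambda/(b_A^2b_B)$. As an example take the limb of Jupiter
($m_A=1.41$~m, $b_A=7.15\times10^7$~m) and the Sun ($m_B=1.48$~km,
$a=5.2$~au). For an observer 1~au from the Sun and an elongation of
$45^\circ$, one has $b_B=0.71$~au and $\Lambda=1.66$~au. The effect is about
$1.6~\mu$as. Formula (\ref{eq:kernel}) supplies all the corrections to this
leading term at order $\epsilon^4$.

Finally, let the source recede at fixed $\bm k$ and $\bm x_1$. Then
$\varphi_0\to-\pi/2$, $r_{A0}=R-z_{A1}+O(1/R)$ and
$q_0/S_0\to-(1-\nu^2)/2$. From (\ref{eq:I2}), $I_2-R$ tends to
\[
\tilde I_2=(r_A+r_B)\sin\varphi-z_A-z_B-d_+\jump{E}+b_Ab_BI_1,
\]
where the quantities without a subscript 0 or 1 are taken at the observer. The
kernel is $2(1-\nu^2)(1+\ln2R)/a+\cK_\infty+O(1/R)$, with
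\begin{align}
\cK_\infty={}&\left(4+\frac{2\bm b_A\dotp\bm b_B}{a^2}\right)I_1
+\frac{2\tilde I_2}{a^2}-\frac{4Q^2}{a^3}I_3+\frac{4q}{aS}\nonumber\\
&-4\,\frac{\bm b_A\dotp\bm b_B}{b_A^2b_B^2}
\left(\tilde I_2+r_A+z_A+r_B+z_B\right)\nonumber\\
&+\frac{2\,\bm n\dotp\bm b_A}{a^2}\ln(r_A-z_A)\nonumber\\
&-\frac{2\,\bm n\dotp\bm b_B}{a^2}\ln(r_B-z_B).\label{eq:Kinf}
\end{align}
The divergent term contributes only $O(R^{-1}\ln R)$ to the transverse
gradient. Hence $\nabla_\perp\cK$ tends to the gradient of $\cK_\infty$ at
fixed $\bm k$. This is the form suited to sources much farther away than the
bodies.

\section{\label{sec:concl}Conclusions}

In the near zone of a slowly moving system, light propagation through order
$\epsilon^4$ is determined by the linear retarded delay and by one function of
two points, the kernel (\ref{eq:kernel}). For $N$ point masses the light time
(\ref{eq:Nbody}), the line of sight (\ref{eq:los}) and the trajectory
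(\ref{eq:ray}) are thereby known in closed form. This takes the analytical
solution of the master equations from $\epsilon^3$ to $\epsilon^4$, and the
2pN solution from one body to any number. It also shows what changes with the
second body: the one-body terms are elementary, whereas the pair term is
elliptic.

Two limits of the result should be kept in mind. The remainder is
$O(\epsilon^5)$ at fixed geometry, and we have not given a numerical bound for
it. As in the one-body problem \cite{AB10,LT13}, higher orders are enhanced
when an impact parameter is much smaller than the other distances. Also, the
metric (\ref{eq:metric}) holds only in the near zone. Equation
(\ref{eq:Kinf}) is a limit of the near-zone kernel, and for a star it does not
include the nonlinear terms accumulated in the wave zone.

\appendix

\section{\label{app:identity}Detailed calculations for formula
(\ref{eq:identity})}

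Put $\xi=r_A+r_B$, $\eta=r_B-r_A$ and $Z_A=\bm n\cdot\bm r_A$. Since
$\bm r_B=\bm r_A+a\bm n$, we have $Z_B=Z_A+a$ and $\xi\eta=a(Z_A+Z_B)$.
Therefore
\begin{align}
2a(r_A-Z_A)&=S(a-\eta),\nonumber\\
2a(r_B+Z_B)&=S(a+\eta),\nonumber\\
2a(r_A+Z_A)&=(\xi-a)(a+\eta),\nonumber\\
2a(r_B-Z_B)&=(\xi-a)(a-\eta).\label{eq:fact}
\end{align}
The distance $\varpi$ from the axis through the two centres satisfies
\begin{equation}
\varpi^2=r_A^2-Z_A^2=\frac{S(\xi-a)(a^2-\eta^2)}{4a^2}.\label{eq:varpi}
\end{equation}
Consider the parts of $\bm r_A$ and of $\bm k$ orthogonal to $\bm n$. Their
scalar product is $q$, and their vector product is $(Q/a)\bm n$. Hence
\begin{equation}
q^2+Q^2/a^2=(1-\nu^2)\varpi^2.\label{eq:qQ}
\end{equation}

Let $\lambda_A=\nu_A-\nu$ and $\lambda_B=\nu_B+\nu$. Because $dq/ds=1-\nu^2$
and $dS/ds=\lambda_A+\lambda_B$, equation (\ref{eq:W}) gives
\begin{equation}
\cW+\frac{d}{ds}\frac{q}{aS}
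=-\frac{1}{S^2}\Big(\lambda_A\lambda_B+\frac qa(\lambda_A+\lambda_B)\Big).
\label{eq:step1}
\end{equation}
From $z_A=q+\nu Z_A$, $z_B=q+\nu Z_B$ and (\ref{eq:fact}),
\[
r_A\lambda_A=q-\nu S\,\frac{a-\eta}{2a},\qquad
r_B\lambda_B=q+\nu S\,\frac{a+\eta}{2a}.
\]
It follows that
\begin{align*}
r_Ar_B\lambda_A\lambda_B&=q^2+\frac{q\nu S\eta}{a}
-\frac{\nu^2S^2(a^2-\eta^2)}{4a^2},\\
r_Ar_B(\lambda_A+\lambda_B)&=q\xi+\frac{\nu S\eta(\xi-a)}{2a}.
\end{align*}
The right-hand side of (\ref{eq:step1}) is thus
\[
-\frac{1}{r_Ar_B}\Big(\frac{q^2}{aS}+\frac{q\nu\eta}{2a^2}
-\frac{\nu^2(a^2-\eta^2)}{4a^2}\Big).
\]
Eliminating $q^2$ by (\ref{eq:qQ}) and (\ref{eq:varpi}), it becomes
\begin{align}
\frac{1}{r_Ar_B}\Big(&\frac{Q^2}{a^3S}+\frac{a^2-\eta^2}{4a^2}\nonumber\\
&-\frac{(1-\nu^2)\,\xi\,(a^2-\eta^2)}{4a^3}-\frac{q\nu\eta}{2a^2}\Big).
\label{eq:step2}
\end{align}
The last three terms simplify by means of
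\begin{align*}
\frac{a^2-\eta^2}{r_Ar_B}&=2(1-\bm n_A\dotp\bm n_B),\\
\frac{\xi(a^2-\eta^2)}{r_Ar_B}&=2a\Big(\frac{Z_B}{r_B}-\frac{Z_A}{r_A}\Big),
\qquad\frac{\eta}{r_Ar_B}=\frac1{r_A}-\frac1{r_B}.
\end{align*}
Finally $(1-\nu^2)Z_A-\nu q=Z_A-\nu z_A=\bm n\cdot\bm b_A$, and likewise for
$B$. This turns (\ref{eq:step2}) into (\ref{eq:identity}).

\section{\label{app:legendre}Reduction to Legendre's form}

Integrals with two quadratic factors under a square root are classical
\cite{Carlson}. We give a direct reduction adapted to the present case. Set
$z_A=b_A\sinh\chi_A$ and $r_A=b_A\cosh\chi_A$, similarly for $B$, and let
$\chi=(\chi_A+\chi_B)/2$. Then $d\chi/ds=\xi/(2r_Ar_B)>0$, and
\begin{align}
\xi^2&=d_+^2+4b_Ab_B\sinh^2\chi,\nonumber\\
r_Ar_B+z_Az_B&=b_Ab_B+\tfrac12(\xi^2-d_+^2).\label{eq:hyp}
\end{align}
The definition (\ref{eq:param}) is $\sin\varphi=\tanh\chi$. Hence
$\sinh\chi=\tan\varphi$ and $d\chi=d\varphi/\cos\varphi$. Since
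$4b_Ab_B=d_+^2-d_-^2$, we obtain
\begin{equation}
\xi=\frac{d_+D}{\cos\varphi},\qquad
\frac{ds}{r_Ar_B}=\frac{2\,d\varphi}{d_+D},\label{eq:subs}
\end{equation}
which proves (\ref{eq:I1}).

The second line of (\ref{eq:hyp}) now gives
\[
R+I_2=b_Ab_BI_1+d_+\int\Big(\frac{D}{\cos^2\varphi}-\frac1D\Big)d\varphi.
\]
The integrand equals $d(D\tan\varphi)/d\varphi-D$, and
$d_+D\tan\varphi=\xi\sin\varphi$. This proves (\ref{eq:I2}).

For the third integral write $1/S=(\xi-a)/(\xi^2-a^2)$. From
$a^2=\zeta^2+b_A^2+b_B^2-2b_Ab_B\cos\omega$ and (\ref{eq:subs}),
\[
(\xi^2-a^2)\cos^2\varphi=4b_Ab_B\cos^2\frac\omega2\,(1+\tau^2\sin^2\varphi).
\]
With $Q^2=b_A^2b_B^2\sin^2\omega$ we find
\[
\frac{Q^2I_3}{b_Ab_B}=2\sin^2\frac\omega2\int
\Big(\cos\varphi-\frac{a\cos^2\varphi}{d_+D}\Big)
\frac{d\varphi}{1+\tau^2\sin^2\varphi}.
\]
The first part gives the arctangent in (\ref{eq:I3}). The second gives the
other two terms, because
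\[
\frac{\sin^2(\omega/2)\cos^2\varphi}{1+\tau^2\sin^2\varphi}
=\frac{1}{1+\tau^2\sin^2\varphi}-\cos^2\frac\omega2.
\]

\section{\label{app:grad}Calculations for formula (\ref{eq:los})}

Displace the observer by $\bm h\perp\bm k$. To first order $R$ is unchanged,
$\delta\bm k=\bm h/R$ and $\delta\bm x(s)=s\bm h/R$.

We begin with (\ref{eq:ret}). The retarded time changes by $\delta t'=0$ at the
source and by $\delta t'=-\bm h\cdot\bm\rho/(\rho-\bm v\cdot\bm\rho)$ at the
observer. At both ends,
$\delta w=-(1-\bm k\cdot\bm v)\,\delta t'-\bm h\cdot\bm\rho/R$. The terms in
$\bm k\cdot\dot{\bm v}\,\delta t'\ln w$ cancel, and with an error
$O(\epsilon^5)$ there remains
\begin{align}
\nabla_\perp\Delta^{\rm ret}={}&-2m\left(\frac{\Gamma(1-\bm k\dotp\bm v)^2
\bm\rho_\perp}{w(\rho-\bm v\dotp\bm\rho)}\right)_{\!1}
+\frac{2m}{R}\jump{\bm G_\perp},\\
\bm G={}&\Gamma(1-\bm k\dotp\bm v)\frac{\bm\rho}{w}
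+\{\Gamma\bm v-(\bm k\dotp\dot{\bm v})\bm\rho\}\ln w\nonumber\\
&+\dot{\bm v}\,w(\ln w-1).\nonumber
\end{align}

In the other terms the positions are frozen. Write
$\hat\nabla=R\nabla_\perp$, acting at fixed $s$. The definitions give
\begin{align}
\hat\nabla z_A&=\bm b_A,\qquad \hat\nabla r_A=s\bm b_A/r_A,\qquad
\hat\nabla\nu=\bm n_\perp,\nonumber\\
\hat\nabla(\bm b_A\dotp\bm b_B)&=-z_{B0}\bm b_A-z_{A0}\bm b_B,\nonumber\\
\hat\nabla(\bm n\dotp\bm b_A)&=-z_{A0}\bm n_\perp-\nu\bm b_A,\nonumber\\
\hat\nabla q&=\bm b_A-(Z_A+\nu s)\bm n_\perp,\nonumber\\
\hat\nabla Q&=(\bm r_{B0}\times\bm r_{A0})_\perp.\label{eq:rules}
\end{align}
The second line also holds for $A=B$. These rules differentiate $\cS_A$, $L_A$
and all the elementary factors in (\ref{eq:kernel}).

For the elliptic integrals let $J_A^{(j)}=\int s^j\,ds/(r_A^3r_B)$. We
differentiate under the integral sign. For $I_2$ we use
$\hat\nabla\nu_A=\bm b_A\,d(s/r_A)/ds$ and integrate by parts. This gives
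\begin{align}
\hat\nabla I_1&=-\bm b_AJ_A^{(1)}-\bm b_BJ_B^{(1)},\\
\hat\nabla I_2&=\bm b_A\Big(\frac{R\,\nu_{B1}}{r_{A1}}-b_B^2J_B^{(1)}\Big)
+(A\leftrightarrow B).
\end{align}

For $I_3$, let $\theta_A$ be the angle between $\bm n$ and $\bm r_A$, and let
$\Phi$ be the azimuth about the axis. By (\ref{eq:fact}) and (\ref{eq:varpi}),
the field $\bm{\mathcal A}=(1+\cos\theta_A)(1-\cos\theta_B)\nabla\Phi$ equals
\[
\bm{\mathcal A}=\frac{\xi-a}{a\,r_Ar_BS}\;\bm r_B\times\bm r_A ,
\]
and is smooth away from the two centres. Its line integral is
\begin{equation}
\Omega\equiv\int\bm{\mathcal A}\dotp\bm k\,ds=\frac Qa\,I_1-2QI_3,
\end{equation}
so that $Q^2I_3=Q^2I_1/(2a)-Q\Omega/2$, and it suffices to differentiate
$\Omega$. Since $\nabla\cos\theta_A\times\nabla\Phi=-\bm r_A/r_A^3$,
\[
\nabla\times\bm{\mathcal A}=-(1-\cos\theta_B)\frac{\bm r_A}{r_A^3}
+(1+\cos\theta_A)\frac{\bm r_B}{r_B^3}.
\]
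The variation of a line integral is its end-point term plus
$\int(\nabla\times\bm{\mathcal A})\cdot(\delta\bm x\times\bm k)\,ds$. With
$\cos\theta_B=(Z_{B0}+\nu s)/r_B$, and the same for $A$, we obtain
\begin{align}
\hat\nabla\Omega={}&R\,\bm{\mathcal A}_\perp(\bm x_1)\nonumber\\
&-\bm k\times\bm b_A\big(M_A-Z_{B0}J_A^{(1)}-\nu J_A^{(2)}\big)\nonumber\\
&+\bm k\times\bm b_B\big(M_B+Z_{A0}J_B^{(1)}+\nu J_B^{(2)}\big),
\end{align}
where $M_A=\int s\,ds/r_A^3=-\jump{1/r_A}-z_{A0}\jump{\nu_A}/b_A^2$.

It remains to express $J_A^{(j)}$ through $I_1$ and $I_2$. Put $X=J_A^{(0)}$
and $Y=\int z_A\,ds/(r_A^3r_B)$. Since $s=z_A-z_{A0}$,
\begin{align*}
J_A^{(1)}&=Y-z_{A0}X,\\
J_A^{(2)}&=I_1-2z_{A0}Y+(z_{A0}^2-b_A^2)X.
\end{align*}
Let $\mu=\zeta^2+b_B^2-b_A^2$, so that $r_B^2=r_A^2+2\zeta z_A+\mu$.
Integrating the derivatives of $r_B/r_A$ and of $\nu_Ar_B$ along the line, we
find
\begin{align}
2\zeta b_A^2X-\mu Y&=\jump{r_B/r_A}+\zeta I_1,\nonumber\\
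\mu X+2\zeta Y&=\frac{\jump{\nu_Ar_B}-I_2}{b_A^2}-I_1.
\end{align}
The determinant is $\mu^2+4\zeta^2b_A^2=d_+^2d_-^2$, so this system fixes $X$
and $Y$ whenever $d_->0$. If $d_-=0$, then $r_A=r_B$ along the line and the
integrals are elementary. The integrals $J_B^{(j)}$ follow by exchanging $A$
and $B$, which reverses the sign of $\zeta$.

\end{document}
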